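# Quantum fields in Bianchi type I spacetimes. Exact asymptotically Kasner solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The back reaction of a quantized massive scalar field on the Kasner geometry is studied without truncating the stress-energy tensor. For all nonflat Kasner exponents, any positive mass and any curvature coupling, the full semiclassical Einstein equations are shown to have a solution that exists at all late times and approaches the Kasner metric. (For conformal coupling, one value of one renormalization constant is excluded.) The field is in a Hadamard state, and no other homogeneous state permits such asymptotics. The Schwinger-DeWitt back reaction series is the asymptotic expansion of the solution to all orders. This gives a sharp isotropization criterion on the whole Kasner circle.

## I. Introduction

The subject of this paper is a quantized massive scalar field in the Bianchi type I spacetimes

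$$ds^2=-dt^2+\sum_{i=1}^3a_i^2(t)\,dx_i^2. \tag{1}$$

We write $H_i=\dot a_i/a_i$, $\theta=\sum H_i$, $V=a_1a_2a_3$ and $\partial=d/dt$. The vacuum solutions are the Kasner metrics [1], $a_i=t^{p_i}$, with

$$p_1+p_2+p_3=p_1^2+p_2^2+p_3^2=1. \tag{2}$$

We exclude the flat case $(1,0,0)$. Then $\bar p=\max|p_i|<1$, and for each $i$

$$u\equiv-p_1p_2p_3=p_i^2(1-p_i),\qquad 0<u\le 4/27. \tag{3}$$

A metric (1) will be called *asymptotically Kasner* if, for some $\delta>0$ and all $j\ge0$,

$$\partial^j(H_i-p_i/t)=O(t^{-1-\delta-j}),\qquad t\to\infty. \tag{4}$$

The back reaction is governed by

$$G_{ab}+K_{ab}=8\pi\langle T_{ab}\rangle. \tag{5}$$

Here $\langle T_{ab}\rangle$ is renormalized by the standard adiabatic subtraction [2,3], and the renormalized cosmological constant is zero. The tensor $K_{ab}$ is the variation of an arbitrary combination of $\int R^2$ and $\int C_{abcd}C^{abcd}$. It is conserved and vanishes for the Kasner metric. The part of $K^i_i$ (no sum) linear in $H$ is $(c_0\Pi_0+c_2\Pi_2)\partial^3H$, where $\Pi_0$ projects on $e=(1,1,1)$, $\Pi_2=1-\Pi_0$, and $c_0,c_2$ parametrize the two couplings.

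Matyjasek [4] took $c_0=c_2=0$, replaced $\langle T_{ab}\rangle$ by the leading term of its Schwinger-DeWitt expansion, and solved (5) to first order about the Kasner metric. Hiscock, Larson and Anderson [5] had made a similar calculation inside the Schwarzschild black hole. Such calculations do not show that any solution of (5) behaves as they predict. The true equations are nonlocal and of higher order, and they have runaway modes [6,7], whose presence around Minkowski space has recently been proved for massive fields [8]. Usually one simply replaces them by order-reduced equations [7,9].

The existence theorems known to us concern isotropic or static geometries. In flat Robertson-Walker spacetimes, Pinamonti and Siemssen [10] treated conformal coupling globally, Gottschalk and Siemssen [11] treated arbitrary coupling for special classes of states, and Meda, Pinamonti and Siemssen [12] proved local existence for arbitrary coupling. Static solutions were studied by Sanders [13]. Hadamard states on a *fixed* Bianchi type I background were constructed by Banerjee and Niedermaier [14].

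We prove the following for any nonflat exponents, any $m>0$, and any real $\xi,c_0,c_2$.

**(A) Existence.** Suppose $(\xi,c_0)\neq(1/6,-1/180\pi)$. Then there is an analytic, asymptotically Kasner metric on some interval $t>t_0$ which, together with its out vacuum, solves (5) exactly. The out vacuum is a pure Hadamard state.

**(B) State and expansion.** If an asymptotically Kasner metric solves (5) in a homogeneous state (defined in Sec. IV C), that state is the out vacuum. After a shift of $t$ and a rescaling of the $x_i$, the metric has an asymptotic expansion in powers of $t^{-2}$. It is the formal solution of (5) with the complete Schwinger-DeWitt series as source, and it begins

$$a_i=t^{p_i}\Big[1-\frac{u\,b_i}{48\pi m^2t^4}+O(t^{-6})\Big], \tag{6}$$

$$b_i=\frac{144-3u+(52-3u)p_i+12p_i^2}{630}-\frac{16}{45}\,\xi\,(3+p_i). \tag{7}$$

**(C) Isotropization.** The normalized shear $\mathcal A=(3\sum H_i^2-\theta^2)/2\theta^2$ equals 0 for isotropic expansion and 1 for the Kasner metric. For the solutions in (B),

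$$\mathcal A=1-\frac{8u}{15\pi m^2t^4}\Big(\frac3{14}+\frac{5u}{224}-\xi\Big)+O(t^{-6}). \tag{8}$$

Section II constructs the out vacuum and its vacuum polarization. Section III expands the stress-energy tensor and isolates its leading nonlocal part. Section IV proves (A)–(C). We use $\hbar=c=G=1$ and the sign conventions of Misner, Thorne and Wheeler.

## II. Vacuum polarization

The field obeys $(-\Box+m^2+\xi R)\phi=0$. For the metric (1),

$$R^i_i=\dot H_i+\theta H_i,\qquad R=2\dot\theta+\theta^2+\sum H_i^2,\qquad G_{00}=\tfrac12\Big(\theta^2-\sum H_i^2\Big). \tag{9}$$

### A. Adiabatic approximation

Put $q_i=k_i/a_i$, $\omega^2=m^2+\sum q_i^2$, $\nu_i=q_i^2/\omega^2$, and

$$\phi=(2\pi)^{-3/2}V^{-1/2}\int d^3k\,\big(A_{\bf k}f_{\bf k}e^{i{\bf kx}}+{\rm h.c.}\big).$$

The modes satisfy $\ddot f+Qf=0$, where $Q=\omega^2+U$ and $U=\xi R-\dot\theta/2-\theta^2/4$. Let $W_+=i\dot f/f$ and $W_-=\overline{W_+}$. For normalized modes,

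$$W_\pm^2\pm i\dot W_\pm=Q,\qquad |f|^2=\mathcal G\equiv\frac1{W_++W_-}. \tag{10}$$

The formal solution is $W_\pm=\sum_j(\pm1)^j\omega_j$, with $\omega_0=\omega$ and

$$2\omega\,\omega_j=\delta_{j2}U-i\dot\omega_{j-1}-\sum_{l=1}^{j-1}\omega_l\omega_{j-l}. \tag{11}$$

Assign adiabatic order $l+1$ to $\partial^lH_i$. We have $\dot\omega=-\omega\,\nu\cdot H$ and $\dot\nu_i=-2\nu_i(H_i-\nu\cdot H)$. Hence $\omega_j$ is $\omega^{1-j}$ times a polynomial of order $j$ in $H$ and its derivatives, with coefficients polynomial in $\nu$. The parts of $\omega_1,\dots,\omega_4$ linear in $H$ are

$$\frac i2\,\nu\cdot H,\quad-\frac{v\cdot\dot H}{\omega},\quad\frac{i\,v\cdot\ddot H}{2\omega^2},\quad\ell\equiv\frac{v\cdot\partial^3H}{4\omega^3};\qquad v_i=\frac14-\xi-\frac{\nu_i}4. \tag{12}$$

Now let the metric be asymptotically Kasner. Then $a_i/t^{p_i}$ has a positive limit, so

$$\omega(t')t'\ge c\,\omega(t)t\,(t'/t)^{1-\bar p},\qquad t'\ge t.$$

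Set $\Omega=\omega_0+\omega_2+\dots+\omega_{2N}$ and $F=(2\Omega)^{-1/2}\exp(-i\int\Omega)$. Once $\omega t$ is large, $\ddot F+QF=\varepsilon F$ with $\varepsilon=O(\omega^2(\omega t)^{-2N-2})$. The last inequality gives

$$\int_t^\infty|\varepsilon|\,\Omega^{-1}dt'=O\big((\omega t)^{-2N-1}\big).$$

Variation of constants from $t=\infty$ therefore yields an exact normalized mode with $f=\beta_1F+\beta_2\bar F$ and $\dot f=\beta_1\dot F+\beta_2\dot{\bar F}$, where $|\beta_1-1|+|\beta_2|=O((\omega t)^{-2N-1})$.

Two normalized modes with $W_+-\omega=O(1/t)$ have a Wronskian that is $O(1/\omega t)$ and constant, hence zero. This condition thus fixes $f$ up to a phase, independently of $N$. The corresponding Fock vacuum is the *out vacuum*. For every $J$, uniformly in $\bf k$ for large $\omega t$,

$$W_+=\sum_{j<J}\omega_j+O\big(\omega(\omega t)^{-J}\big). \tag{13}$$

On bounded time intervals these estimates hold for all large $|{\bf k}|$. Up to a function with as many derivatives as we like, the two-point function is therefore an oscillatory integral with phase ${\bf k}({\bf x}-{\bf x}')-\int_{t'}^t|{\bf q}|$. Its wave front set has the positive-frequency form, so the state is Hadamard by Radzikowski's criterion [15].

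### B. Schwinger-DeWitt approximation

Let $\mathcal G^{(j)}$ be the term of order $j$ in $\mathcal G$, and let $[a_n]$ be the coincidence limits of the Hadamard-DeWitt coefficients. For $n\ge2$,

$$\int\frac{d^3k}{(2\pi)^3V}\,\mathcal G^{(2n)}=\frac{(n-2)!\,[a_n]}{16\pi^2m^{2n-2}}. \tag{14}$$

This was verified for $n=2,3$ in [4], and the isotropic case is discussed in [16]. The general case follows from the standard symbol calculus [17].

Indeed, both sides are universal polynomials in $H$ and its derivatives, so they may be compared in Riemannian signature. There the symbol of $(-\Box+m^2+\xi R)^{-1}$ expands in terms $r_j$, homogeneous of degree $-2-j$ in $(k_0,{\bf k},m)$. The integral of $r_{2n}$ over the four-momentum gives the right side of (14). Since the metric is independent of $\bf x$, the $r_j$ are also the symbols of the inverse of the ordinary differential operator in the mode equation. Their integrals over $k_0$ give the expansion of the diagonal of its Green function, which is $\mathcal G$.

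## III. Stress-energy tensor of the quantized massive field

### A. Large-mass expansion

The field equation allows us to write

$$T_{ab}=\nabla_a\phi\nabla_b\phi+(\xi-\tfrac14)g_{ab}\Box\phi^2+\xi(R_{ab}-\nabla_a\nabla_b)\phi^2 .$$

Put $X=-i(W_+-W_-)-\theta$ and $Y=(W_+-i\theta/2)(W_-+i\theta/2)$. One mode contributes to $V\rho$ and $VP_i$, where $\rho=\langle T_{00}\rangle$ and $P_i=\langle T^i_i\rangle$, the amounts

$$\begin{aligned}\mathcal P_0&=\mathcal G\big[\tfrac12(Y+\omega^2)+\xi\theta X+\xi G_{00}\big],\\
\mathcal P_i&=\mathcal G\big[q_i^2+(\tfrac12-2\xi)(Y-\omega^2-\xi R)+\xi H_iX+\xi R^i_i\big]\\
&=q_i^2\mathcal G+(\tfrac14-\xi)\,\partial(\dot{\mathcal G}-\theta\mathcal G)+\xi\,\partial(H_i\mathcal G).\end{aligned}\tag{15}$$

Only even orders occur in their expansions. The renormalized components are

$$(\rho,P_i)=\int\frac{d^3k}{(2\pi)^3V}\big(\mathcal P-\mathcal P^{(0)}-\mathcal P^{(2)}-\mathcal P^{(4)}\big)_{0,i}. \tag{16}$$

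Off-diagonal components vanish by the symmetries $k_i\to-k_i$. The identity $\dot{\mathcal P}_0+\sum H_i\mathcal P_i=0$ holds both exactly and order by order, so (16) is conserved.

Let $T^{(2n)a}{}_b$, $n\ge3$, be the momentum integral of the term of order $2n$. By (13), in the out vacuum,

$$\langle T^a_b\rangle=\sum_{n=3}^NT^{(2n)a}{}_b+O(t^{-2N-2}). \tag{17}$$

These terms are the Schwinger-DeWitt ones. Varying (10) and using $\dot{\mathcal G}=-i(W_+-W_-)\mathcal G$ gives the Gelfand-Dickey identity [18]

$$\mathcal G\,\delta Q=\delta W_++\partial(i\mathcal G\,\delta W_+).$$

Consider $I_n=-\frac12\int dt\int d^3k\,(2\pi)^{-3}\omega_{2n}$. For $\delta\ln a_i=h$ one has

$$\delta Q=-2q_i^2h+(2\xi-\tfrac12)(\ddot h+\theta\dot h)+2\xi H_i\dot h .$$

Integration by parts and the last line of (15) give $\delta I_n/\delta\ln a_i=VP_i^{(2n)}$. Next vary $m^2$. Since $I_n\propto m^{4-2n}$, Eq. (14) gives, up to boundary terms,

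$$I_n=\frac{(n-3)!}{32\pi^2m^{2n-4}}\int V[a_n]\,dt .$$

This is the $n$th term of the Schwinger-DeWitt action. The pressures therefore agree, and conservation makes the energy densities agree.

For the Kasner metric we may thus take the leading term from [4]. Rewritten with (3), it is

$$\begin{aligned}\rho^{(6)}&=\frac{u}{96\pi^2m^2t^6}\Big[\frac{16}{35}+\frac u{21}-\frac{32}{15}\xi\Big],\\
P_i^{(6)}&=\frac{u}{96\pi^2m^2t^6}\Big[\frac{200+u+48p_i-8p_i^2}{105}-\frac{32}{15}\xi(4+p_i)\Big].\end{aligned}\tag{18}$$

### B. The nonlocal part

The expansion (17) cannot be used to solve (5), because its remainder depends on ever higher derivatives of the metric. We need an estimate that uses only the four derivatives present in the equations. We obtain it at complex times, where the oscillatory kernels decay. The use of such paths is classical in WKB theory [19].

Fix $0<\alpha\le\pi/6$ and $t_0\ge1$, and let $S=\{t:|\arg(t-t_0)|<\alpha\}$. For $t\in S$, the rays $t+\tau$ with $\tau=se^{\mp i\alpha}$, $s\ge0$, stay in $S$, and $|t|+s/2\le|t+\tau|\le|t|+s$. Let $\mathcal X$ be the Banach space of holomorphic functions $S\to\mathbb C^3$ with norm

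$$\|f\|=\sup_S|t|^{7/2}|f(t)| .$$

Write $\partial^{-1}f=-\int_t^\infty f$. For $|\arg\mu|<\alpha$ define

$$\begin{aligned}(\mu\pm i\partial)^{-1}f(t)&=\pm i\int_0^{\infty e^{\mp i\alpha}}e^{\mp i\mu\tau}f(t+\tau)\,d\tau,\\
D_{\mu^2}&=\frac{(\mu+i\partial)^{-1}+(\mu-i\partial)^{-1}}{2\mu}.\end{aligned}\tag{19}$$

On functions bounded on each translate $S+\epsilon$, the operator $D_\lambda$ commutes with $\partial$ and inverts $\lambda+\partial^2$. For $|\arg\lambda|\le\alpha$ the kernels in (19) are bounded by $e^{-|\mu|s\sin(\alpha/2)}$. Hence, on $\mathcal X$ and also in the supremum norm,

$$\|\partial^jD_\lambda\|\le C|\lambda|^{j/2-1},\qquad j=0,1,2. \tag{20}$$

Consider the complex metrics

$$H=\frac pt+y,\quad y=\partial^{-1}w,\quad a_i=t^{p_i}e^{\partial^{-1}y_i},\qquad\|w\|+\|\dot w\|+\|\ddot w\|\le M. \tag{21}$$

Below, $t_0$ is sufficiently large. Constants may depend on $M$, $\alpha$ and the fixed parameters, but not on $t_0$, $t$, $\bf k$ or $w$. We have

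$$H=O(|t|^{-1}),\qquad\dot H=O(|t|^{-2}),\qquad\ddot H,\ \partial^3H=O(|t|^{-3}). \tag{22}$$

Every monomial in these four quantities of order at least four, other than $\partial^3H$ itself, is therefore $O(|t|^{-4})$.

Choose $\bar p<p'<1$. For large $t_0$ we have $|\arg a_i|<p'\alpha$. Consequently

$$|\arg\omega|\le p'\alpha,\qquad|\omega|^2\ge\tfrac12\Big(m^2+\sum|q_i|^2\Big),\qquad|\nu_i|\le2 .$$

Along the rays, $|\omega(t+\tau)/\omega(t)|^{\pm1}\le C(1+s/|t|)$.

We construct $W_+$; the treatment of $W_-$ is its mirror image. Take as an approximate solution

$$W_*=\omega+\omega_1+\omega_2+\omega_3+(\omega_4-\ell).$$

It contains no $\partial^3H$, and $W_*-\omega=O(1/|t|)$. By (11) and (22), its residual is

$$E\equiv W_*^2+i\dot W_*-Q=-2\omega\ell+O(|t|^{-4}|\omega|^{-3}).$$

On the ray $\tau=se^{-i\alpha}$ we have ${\rm Im}(e^{-i\alpha}W_*)\le-c|\omega|$. Integrating along it gives

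$$\Big|\exp\Big(-2i\int_t^{t+\tau}W_*\Big)\Big|\le(1+s/|t|)^{-c|\omega t|}, \tag{23}$$

where $\omega=\omega(t)$. The frozen exponential $e^{-2i\omega(t)\tau}$ obeys the same bound. Since $|\omega t|$ is large, for fixed $l$ and $b$,

$$\int_0^\infty s^l(1+s/|t|)^{b-c|\omega t|}ds\le C|\omega|^{-l-1}.$$

The function $W_+=W_*+r_+$ solves (10) if

$$r_+(t)=-i\int_0^{\infty e^{-i\alpha}}(E+r_+^2)(t+\tau)\,\exp\Big(-2i\int_t^{t+\tau}W_*\Big)d\tau. \tag{24}$$

Here $E=O(|t|^{-3}|\omega|^{-2})$. By (23), the right side maps a ball $|r_+|\le C_1|\omega t|^{-3}$ of holomorphic functions into itself, with Lipschitz constant $O(t_0^{-3})$. So (24) has a solution in that ball.

In (24), replacing $E+r_+^2$ by $-2\omega\ell$ causes an error $O(|\omega t|^{-4})$. Next freeze $v/\omega^2$ at time $t$ and replace the exponent by $-2i\omega(t)\tau$. This changes the integrand by at most

$$C|t|^{-3}|\omega|^{-2}\,\frac s{|t|}\,(1+|\omega|s)\,(1+s/|t|)^{b-c|\omega t|},$$

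with a fixed $b$, and the integral of this is again $O(|\omega t|^{-4})$. Hence

$$r_\pm=\frac{v}{2\omega^2}\cdot(2\omega\pm i\partial)^{-1}\partial^3H+O(|\omega t|^{-4}), \tag{25}$$

where $\omega$ and $v$ are frozen at $t$.

Regard the first expression for $\mathcal P_i$ in (15) as a rational function of $W_\pm$. When $W_\pm-\omega=O(1/|t|)$, its derivative with respect to either variable is $v_i+O(1/|\omega t|)$. Its value at $r_\pm=0$ is

$$\mathcal P_i^{(0)}+\mathcal P_i^{(2)}+\mathcal P_i^{(4)}-2v_i\ell+O(|\omega t|^{-4}).$$

Using (25) and $4\omega^2D_{4\omega^2}-1=-\partial^2D_{4\omega^2}$, we find that the subtracted integrand in (16) equals

$$v_i(r_++r_--2\ell)+O(|\omega t|^{-4})=-\frac{v_i}{2\omega^3}\,v\cdot D_{4\omega^2}\partial^5H+O(|\omega t|^{-4}). \tag{26}$$

The error integrates to $O(|t|^{-4})$. The main term is $O(|\omega|^{-5})$ locally uniformly in $S$, because $\partial^5H$ is bounded on each $S+\epsilon$ by Cauchy's estimate. Thus $P_i$ is holomorphic in $S$.

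With the function $\partial^5H$ held fixed, the integral of the main term is holomorphic in the three numbers $a_i(t)$. It is independent of them when they are positive, and hence always. We may therefore take $\bf q$ real. The angular averages are $\overline{\nu_1^2}=\kappa^4/5$ and $\overline{\nu_1\nu_2}=\kappa^4/15$, where $\kappa^2=1-4m^2/\lambda$ and $\lambda=4\omega^2$. We obtain

$$P=-\int_{4m^2}^\infty\varrho(\lambda)\,D_\lambda\partial^5H\,d\lambda+O(|t|^{-4}), \tag{27}$$

with $\varrho=\varrho_0\Pi_0+\varrho_2\Pi_2$ and

$$\varrho_0=\frac{3\kappa}{8\pi^2\lambda}\Big(\frac14-\xi-\frac{\kappa^2}{12}\Big)^2,\qquad\varrho_2=\frac{\kappa^5}{960\pi^2\lambda}. \tag{28}$$

The first term in (27) has the familiar form of the flat-space linear response [6–8]. What matters is that the nonlinear remainder is bounded using only (21).

As a check, $\int\varrho_2\,d\lambda/\lambda=1/(13440\pi^2m^2)$. This is the value that follows from the term $R_{ab}\Box R^{ab}/140$ in the effective action used in [4].

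## IV. Back reaction on the metric

Substituting $H=p/t+y$ in (9) gives

$$G^i_i=\big(\mathsf A\dot y+t^{-1}\mathsf By+\Gamma(y)\big)_i, \tag{29}$$

where $\Gamma$ is quadratic and

$$\mathsf A=1-ee^{T}=-2\Pi_0+\Pi_2,\qquad\mathsf B=\mathsf A+pe^T-ep^T .$$

Direct substitution shows that $\mathsf A^{-1}\mathsf B$ has the independent eigenvectors $2e-3p$, $e\times p$ and $p$, with eigenvalues $0$, $1$ and $2$.

For the metrics (21), the following terms are all $O(|t|^{-4})$: $\Gamma(y)$, the nonlinear part of $K^i_i$, and the contributions of $p/t$ to (27) and to the linear part of $K^i_i$. The three spatial equations in (5) therefore read

$$\chi(\partial^2)w+t^{-1}\mathsf By=\mathcal N(w),\qquad\mathcal N(w)=O(|t|^{-4}). \tag{30}$$

Here $\chi=\chi_0\Pi_0+\chi_2\Pi_2$, with

$$\chi_s(z)=\mathsf A_s+c_sz+8\pi z^2\int_{4m^2}^\infty\frac{\varrho_s(\lambda)\,d\lambda}{\lambda+z},\qquad\mathsf A_0=-2,\quad\mathsf A_2=1, \tag{31}$$

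and $(\lambda+\partial^2)^{-1}$ is understood as $D_\lambda$.

### A. Inversion of the nonlocal operator

We construct an operator $\mathcal R$ on $\mathcal X$ such that

$$\chi(\partial^2)\mathcal Rf=f,\qquad\sum_{j=0}^2\|\partial^j\mathcal Rf\|\le M\|f\|, \tag{32}$$

with $M$ independent of $t_0$. The observation that the inverse of such a logarithmic operator loses no derivatives is due to [12], where the time interval is short. Here the zeros of $\chi_s$, which are the runaway modes, must also be handled. We treat each $s$ separately.

At large $\lambda$ we have $\varrho_s=d_s/\lambda+O(\lambda^{-2})$, where $d_2>0$ and $d_0=3(\xi-1/6)^2/8\pi^2$. Since $\varrho_s$ is holomorphic for $|\lambda|>4m^2$, we can rotate the contour in (31). This gives

$$\chi_s(z)/z=8\pi d_s\log z+{\rm const}+o(1),\qquad z\to\infty,$$

uniformly up to both sides of the cut $z\le-4m^2$. If $\xi=1/6$, then $d_0=0$ and $\varrho_0=O(\lambda^{-3})$, and the constant is

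$$c_0+8\pi\int\varrho_0\,d\lambda=c_0+\frac1{180\pi}.$$

It is nonzero by the hypothesis of (A). In every case, then, $1/\chi_s\to0$ at infinity, and $\chi_s$ has no zeros for $|z|\ge\Lambda$, with $\Lambda$ large.

The jump of $1/\chi_s$ at $z=-\lambda$ is $O(\lambda^2\varrho_s/|\chi_s|^2)$. This is $O(1/(\lambda\log^2\lambda))$ if $d_s>0$, and $O(\lambda^{-3})$ otherwise. In both cases it is integrable at infinity.

Choose $\alpha$ so that neither $\chi_s$ vanishes on the rays $\arg z=\pm(\pi-2\alpha)$. This excludes only countably many values. In the plane of $\lambda=-z$, surround $[4m^2,\Lambda]$ by a loop through $\Lambda$ that avoids the zeros and lies in the region $|\arg\lambda|\le\alpha$, $|\lambda|\ge m^2$. Only finitely many zeros $z_l$ lie outside the loop, and none equals $0$.

Put $Z(z)=\prod(z-z_l)$, counting multiplicities. Outside the loop and off the cut, Cauchy's formula gives

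$$\frac1{\chi_s(z)}=\int\frac{d\sigma(\lambda)}{\lambda+z}+\frac{Z_1(z)}{Z(z)}. \tag{33}$$

Here $Z_1$ is a polynomial with $\deg Z_1<\deg Z$. The complex measure $\sigma$ has finite total variation and is supported on the loop and on $[\Lambda,\infty)$.

The operator $Z(\partial^2)$ is a product of factors $\partial+\zeta$, with $\zeta\ne0$ and $|\arg\zeta|\ne\pi/2-\alpha$. Each factor has a right inverse:

- If $|\arg\zeta|<\pi/2-\alpha$, use $\int_{t_0}^te^{-\zeta(t-t')}f(t')\,dt'$ along the straight segment.
- Otherwise use $-\int e^{\zeta\tau}f(t+\tau)\,d\tau$ along one of the rays $\tau=se^{\pm i\alpha}$ on which ${\rm Re}\,\zeta\tau<0$.

In both cases the kernel decays exponentially. Since $|t|/|t'|\le1+|t-t'|$ in $S$, these inverses are bounded on $\mathcal X$ uniformly in $t_0$. Each gains one derivative.

Composing them gives a function $\psi$ with $Z(\partial^2)\psi=f$, whose derivatives up to order $2\deg Z$ are bounded in $\mathcal X$ by $C\|f\|$. Define

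$$\mathcal Rf=\int d\sigma(\lambda)\,D_\lambda f+Z_1(\partial^2)\psi .$$

The bound in (32) follows from (20).

To prove the identity in (32), represent $\psi$ by Cauchy's integral over the boundary of the translate of $S$ with vertex $t_1>t_0$. On its upper and lower edges insert

$$\frac1{t-t'}=\pm ie^{\mp i\alpha}\int_0^\infty\exp\big[\mp ire^{\mp i\alpha}(t-t')\big]dr .$$

This writes $\psi$ as a superposition, with bounded amplitudes, of $e^{-\zeta(t-t_1)}$ over the two rays $\arg\zeta=\pm(\pi/2-\alpha)$. On any further translate of $S$ the superposition converges exponentially in $|\zeta|$. On each exponential, $\partial^2$ acts as $\zeta^2$ and $D_\lambda$ acts as $(\lambda+\zeta^2)^{-1}$.

By (33), $\mathcal Rf$ is thus obtained from $\psi$ by the multiplier $Z/\chi_s$. Therefore $\chi_s(\partial^2)\mathcal Rf=Z(\partial^2)\psi=f$ on every such translate, and so on $S$.

Finally, $\chi(\partial^2)$ commutes with the conjugation $f(t)\mapsto\overline{f(\bar t)}$. Averaging $\mathcal R$ with its conjugate, we may assume that $\mathcal R$ does too.

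### B. Existence

Put $w=\mathcal Rf$ with $\|f\|\le1$, so that (21) holds. Integrating $\chi(\partial^2)w=f$ from infinity gives

$$\mathsf Ay=\partial^{-1}f-(c_0\Pi_0+c_2\Pi_2)\dot w-8\pi\int\varrho\,\partial D_\lambda\ddot w\,d\lambda .$$

By (20) and $\int|\varrho|\lambda^{-1/2}d\lambda<\infty$, the last two terms are $O(|t|^{-7/2})$. With $\mathsf M=\mathsf B\mathsf A^{-1}$, Eq. (30) becomes

$$f+t^{-1}\mathsf M\,\partial^{-1}f=\mathcal N_1(f),\qquad\|\mathcal N_1(f)\|\le Ct_0^{-1/2}. \tag{34}$$

The matrix $\mathsf M$ has eigenvalues $0,1,2$. For $F\in\mathcal X$, the integral

$$g(t)=-\int_t^\infty(t'/t)^{\mathsf M}F(t')\,dt'$$

therefore converges, is $O(\|F\|\,|t|^{-5/2})$, and satisfies $\dot g+\mathsf Mg/t=F$. Hence $\mathcal SF=\dot g$ defines a right inverse of the left side of (34), bounded on $\mathcal X$ uniformly in $t_0$. It remains to solve

$$f=\mathcal S\mathcal N_1(f).$$

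This map sends the unit ball into the ball of radius $Ct_0^{-1/2}$. Its value at each $t$ is holomorphic along every complex line in the unit ball, because the iteration of (24) and the momentum integrals converge uniformly. By Cauchy's estimate, its Lipschitz constant on the ball of radius $1/2$ is at most $2Ct_0^{-1/2}$.

For large $t_0$ the map is a contraction, and it has a fixed point. The map commutes with conjugation, so the resulting metric is real for real $t$.

Cauchy's estimates on discs of radius proportional to $t$ show that this metric satisfies (4) with $\delta=3/2$. For real $t$, the solutions of (24) obey $W_-=\overline{W_+}$ and $W_+-\omega=O(1/t)$. By Sec. II A they describe the out vacuum. The spatial equations in (5) thus hold in that state.

Let $\mathcal C=G_{00}+K_{00}-8\pi\rho$. Conservation and the spatial equations give $\partial(V\mathcal C)=0$. By (4) and (17), $\mathcal C=O(t^{-2})$, while $V=O(t)$. So $\mathcal C=0$. This proves (A).

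### C. The state and the late-time expansion

Now take any asymptotically Kasner solution of (5). By a *homogeneous state* we mean a translation invariant state for which, in the basis of out modes,

$$\langle A^\dagger_{\bf k}A_{\bf k'}\rangle=\mathfrak n({\bf k})\,\delta({\bf k}-{\bf k}'),\qquad\langle A_{\bf k}A_{\bf k'}\rangle=\mathfrak c({\bf k})\,\delta({\bf k}+{\bf k}').$$

Here $\mathfrak n\ge0$ and $\mathfrak c$ are measures with finite moments of all orders, which is the usual ultraviolet condition. Mixed states and homogeneous condensates are included. In such a state,

$$(2\pi)^3V(\rho-\rho_{\rm out})=2\int d^3k\,\big[\mathcal P_0\,\mathfrak n+{\rm Re}(\mathcal Q\,\mathfrak c)\big],$$

where

$$\mathcal Q=f^2\big[\tfrac12\omega^2-\tfrac12(W_+-i\theta/2)^2-\xi\theta(2iW_++\theta)+\xi G_{00}\big].$$

By (13), $2\mathcal P_0=\omega+O(1/t)$ and $\mathcal Q=O(1/t)$, uniformly in $\bf k$. Since $V\rho_{\rm out}\to0$,

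$$\liminf_{t\to\infty}\,(2\pi)^3V\rho\ge m\int\mathfrak n\,d^3k .$$

On the other hand, the $00$ equation and (4) give $V\rho=O(1/t)$. Hence $\mathfrak n=0$, and the state is the out vacuum.

The spatial equations now read

$$\mathsf A\dot y+t^{-1}\mathsf By=-\Gamma(y)-K+8\pi P, \tag{35}$$

where $K=(K^1_1,K^2_2,K^3_3)$ and $P$ obeys (17). Diagonalizing $\mathsf A^{-1}\mathsf B$ shows the following. If the right side is $O(t^{-\gamma-1})$, with $\gamma>1$ and $\gamma\ne2$, then a solution $y=o(1/t)$ has the form

$$y={\rm const}\cdot p\,t^{-2}+O(t^{-\gamma}).$$

If $y=O(t^{-1-\delta})$, the right side of (35) is $O(t^{-2-2\delta})+O(t^{-4})$. Decrease $\delta$ so that it has the form $\frac34\,2^{-l}$. Then $l$ applications of the preceding statement raise it to $3/4$, and one more gives $y={\rm const}\cdot p\,t^{-2}+O(t^{-5/2})$. A shift of $t$ removes the first term.

Insert a formal series $y=\sum_{n\ge2}h^{(n)}t^{-2n-1}$ into (35), with $P=\sum_{n\ge3}P^{(2n)}$. Since $K$ vanishes at $y=0$, the terms of order $t^{-2n-2}$ determine $[\mathsf B-(2n+1)\mathsf A]h^{(n)}$ from the lower coefficients. This matrix is invertible, so the formal series exists and is unique.

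Let $y_N$ be its truncation at $n=N$, and put $\Delta=y-y_N$. Suppose $\Delta=O(t^{-\gamma})$ with $\gamma\ge5/2$. We know that $\partial^j\Delta=O(t^{-1-j})$ for all $j$. The Landau-Kolmogorov interpolation inequality on $[t,2t]$ then gives $\partial^j\Delta=O(t^{-\gamma-j+1/2})$.

Subtract the equations for $y$ and $y_N$, using (17) through order $2N+2$. Every term of $K$ and $P^{(2n)}$ has adiabatic order at least four, and $y,y_N=O(t^{-5/2})$. Therefore

$$\mathsf A\dot\Delta+t^{-1}\mathsf B\Delta=O(t^{-\gamma-5/2})+O(t^{-2N-4}).$$

It follows that $\Delta=O(t^{-\gamma-3/2})+O(t^{-2N-3})$. After finitely many repetitions, $\Delta=O(t^{-2N-3})$. The formal series is thus asymptotic to all orders.

The first coefficient satisfies $(\mathsf B-5\mathsf A)h^{(2)}=8\pi t^6P^{(6)}$. Write $h^{(2)}=ub/(12\pi m^2)$. By (18), this is the system

$$-4b_i+(4+p_i)\sum_jb_j-p\cdot b=\frac{200+u+48p_i-8p_i^2}{105}-\frac{32}{15}\xi(4+p_i).$$

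For the vector (7), the identity $\sum p_i^3=1-3u$ gives

$$\sum_jb_j=\frac{496-12u}{630}-\frac{32\xi}9,\qquad p\cdot b=\frac{208-42u}{630}-\frac{64\xi}{45},$$

and the system is satisfied. Integrating $H_i$ gives (6), which completes the proof of (B). For the exponents $(-1/3,2/3,2/3)$, Eq. (6) agrees with the first-order metric of [4].

### D. Isotropization

In [4] the anisotropy was measured by the ratios $H_i/H_j$, and the answer depended on the pair of directions chosen. The normalized shear requires no such choice. By (9),

$$\mathcal A=1-3G_{00}/\theta^2 .$$

By (B), $\theta=t^{-1}+O(t^{-5})$ and $K_{00}=O(t^{-8})$. Also $\rho=\rho^{(6)}+O(t^{-8})$, with $\rho^{(6)}$ given by (18). The $00$ equation now gives (8), proving (C).

At late times the exact solution is therefore less anisotropic than the Kasner metric if

$$\xi<\frac3{14}+\frac{5u}{224},$$

and more anisotropic if the strict inequality is reversed. For $\xi\le3/14$, which includes the minimal and conformal couplings, the anisotropy is reduced for all nonflat exponents. For $\xi>47/216$ it is increased for all of them. The number $47/216$, found perturbatively in [4,5], is the value of the threshold at the degenerate configuration $u=4/27$.

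## V. Final remarks

We have shown that the quantum-corrected Kasner universe is an exact solution of the semiclassical equations, with the full nonlocal stress-energy tensor of a Hadamard state. The Schwinger-DeWitt calculation describes it to every order in $1/t$, despite the runaway modes of the equations. Vacuum polarization changes the normalized shear only by an amount of order $t^{-4}$. Any nonzero density of quanta, however small, rules out Kasner asymptotics altogether.

The results have definite limits. They concern scalar fields; the spinor and vector fields of [4] would need a matrix version of Sec. III B. The existence proof omits the single conformally coupled case $c_0=-1/180\pi$, in which the $R^2$ term cancels the $\Box R$ term of the trace anomaly. The time $t_0$ is not estimated explicitly. The metric is shown to be unique only up to terms that decay faster than every power of $t$, and neither convergence of the series nor stability of the solution is claimed.

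## References

[1] E. Kasner, Am. J. Math. **43**, 217 (1921).

[2] Ya. B. Zeldovich and A. A. Starobinsky, Sov. Phys. JETP **34**, 1159 (1972).

[3] S. A. Fulling, L. Parker and B. L. Hu, Phys. Rev. D **10**, 3905 (1974).

[4] J. Matyjasek, *Quantum fields in Bianchi type I spacetimes. The Kasner metric*, arXiv:1811.00993.

[5] W. A. Hiscock, S. L. Larson and P. R. Anderson, Phys. Rev. D **56**, 3571 (1997).

[6] G. T. Horowitz, Phys. Rev. D **21**, 1445 (1980).

[7] É. É. Flanagan and R. M. Wald, Phys. Rev. D **54**, 6233 (1996).

[8] S. Galanda, P. Meda, S. Murro, N. Pinamonti and G. Schmid, arXiv:2604.01047.

[9] L. Parker and J. Z. Simon, Phys. Rev. D **47**, 1339 (1993).

[10] N. Pinamonti and D. Siemssen, Commun. Math. Phys. **334**, 171 (2015).

[11] H. Gottschalk and D. Siemssen, arXiv:1809.03812.

[12] P. Meda, N. Pinamonti and D. Siemssen, arXiv:2007.14665.

[13] K. Sanders, Ann. Henri Poincaré **23**, 1321 (2022).

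[14] R. Banerjee and M. Niedermaier, arXiv:2305.11388.

[15] M. J. Radzikowski, Commun. Math. Phys. **179**, 529 (1996).

[16] A. del Río and J. Navarro-Salas, Phys. Rev. D **91**, 064031 (2015).

[17] P. B. Gilkey, *Invariance Theory, the Heat Equation, and the Atiyah-Singer Index Theorem*, 2nd ed. (CRC Press, 1995), Chap. 1.

[18] I. M. Gelfand and L. A. Dickey, Russ. Math. Surv. **30**(5), 77 (1975).

[19] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974).
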